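\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\Rn{{{\mathbb R}^n}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle_\Sigma}
\DeclareMathOperator{\dv}{div}

\title[Critical trace theorems]
{Trace theorems: critical cases by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the critical trace theorems of
Ruzhansky and Sugimoto, including their behaviour under dilations of the
surface. It uses Schur's test and one integration by parts, and needs
neither smoothing estimates nor curvature. We also show that the structure
condition on the symbol is necessary, which reveals a symmetry hypothesis
missing from the original statements.
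\end{abstract}

\maketitle

\section{Introduction}

For a smooth closed hypersurface $\Sigma\subset\Rn$, $n\geq2$, the classical
trace inequality
\begin{equation}\label{trace}
\n{f}_{L^2(\Sigma)}\le C\n{f}_{H^s(\Rn)}
\end{equation}
is true precisely when $s>1/2$. Ruzhansky and Sugimoto \cite{RS} found that
$s=1/2$ becomes admissible if one first applies to $f$ an operator whose
symbol vanishes in the directions normal to $\Sigma$. They deduced this by
duality from their smoothing estimates for dispersive equations
\cite{RS3,RS4}. The critical smoothing estimate rests in turn on a critical
limiting absorption principle, on canonical transforms, and on weighted
bounds for those transforms, and it assumes non-zero Gaussian curvature.

The aim of this note is to replace that chain by a direct argument. We cut
$f$ into dyadic frequency pieces. Schur's test gives the critical estimate
for each piece. The condition on the symbol makes the image of each piece a
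tangential divergence, up to a term of lower order. One integration by parts
on $\Sigma$ then shows that the images are almost orthogonal, and the theorem
follows.

We now fix the setting. Throughout, $n\ge2$, and
$a\in C^\infty(\Rn\setminus0)$ is a positive function with
$a(\lambda\xi)=\lambda^2a(\xi)$ for $\lambda>0$. Its level set
$\Sigma_a=\{a=1\}$ is a smooth, compact, connected hypersurface with normal
$\nabla a$. If the Gaussian curvature of $\Sigma_a$ is nowhere zero, the dual
function $a^*$ is the positively homogeneous function of order two with
$\Sigma_{a^*}=\nabla a(\Sigma_a)$. Every hypersurface carries its own
Euclidean surface measure $d\omega$, so our $L^2(\rho\Sigma_a)$ is the space
written $L^2(\rho\Sigma_a;\rho^{n-1}d\omega)$ in \cite{RS}. We put
$p\wedge q=(p_iq_j-p_jq_i)_{i<j}$ and
\[
\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx,\quad
\sigma(X,D)f(x)=\frac1{(2\pi)^n}\int e^{ix\cdot\xi}\sigma(x,\xi)
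\widehat f(\xi)\,d\xi .
\]
The norms of $H^s$ and $\dot H^s$ are the $L^2(\Rn)$ norms of
$(1+|D|^2)^{s/2}f$ and $|D|^sf$. We always take
$\widehat f\in C_0^\infty(\Rn\setminus0)$. Such $f$ are dense in these
spaces, and the traces extend by continuity.

\begin{thm}\label{T1}
The following estimates hold:
\begin{align}
\n{f}_{L^2(\Sigma_a)}&\le C\n{f}_{H^s}\qquad(s>1/2),\label{E1}\\
\n{f}_{L^2(\Sigma_a)}&\le C\n{f}_{\dot H^s}\qquad(1/2<s<n/2),\label{E2}
\end{align}
and, at the critical order,
\begin{equation}\label{E3}
\n{\Big(\frac{\nabla a(x)}{|\nabla a(x)|}\wedge\frac D{|D|}\Big)f}
_{L^2(\Sigma_a)}\le C\n{f}_{\dot H^{1/2}}.
\end{equation}
Suppose further that the Gaussian curvature of $\Sigma_a$ is nowhere zero.
If $a$ is even, then
\begin{equation}\label{E4}
\n{\tau(X,D)f}_{L^2(\Sigma_a)}\le C\n{f}_{\dot H^{1/2}},\qquad
\tau(x,\xi)=\frac x{|x|}\wedge\frac{\nabla a^*(\xi)}{|\nabla a^*(\xi)|}.
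\end{equation}
Whether or not $a$ is even, \eqref{E4} holds with $\tau$ replaced by
\[
\widetilde\tau(x,\xi)=\frac{1+\cos\theta}2\,\tau(x,\xi)
-\frac{1-\cos\theta}2\,\tau(x,-\xi),
\]
where $\theta$ is the angle between $\xi$ and $\nabla a(x)$. For even $a$ we
have $\widetilde\tau=\tau$.
\end{thm}

This is \cite[Theorem 1.1]{RS}, with two differences. First, \eqref{E3} no
longer requires curvature. Second, \eqref{E4} is stated there without
assuming that $a$ is even. Nothing is lost by our assumption:
Theorem \ref{T4} below shows that \eqref{E4} is \emph{false} for every $a$
which is not even.

The estimates behave as follows when the surface is dilated; compare
\cite[Theorem 1.2]{RS}.

\begin{thm}\label{T2}
With constants independent of $\rho>0$,
\begin{align}
\n{f}_{L^2(\rho\Sigma_a)}&\le C\n{f}_{H^s}&&(s>1/2),\label{G1}\\
\n{f}_{L^2(\rho\Sigma_a)}&\le C\rho^{s-1/2}\n{f}_{\dot H^s}
&&(1/2<s<n/2).\label{G2}
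\end{align}
The critical estimates of Theorem \ref{T1} hold on $\rho\Sigma_a$ with the
same constants as on $\Sigma_a$.
\end{thm}

All the critical estimates are instances of the next result, which is
\cite[Theorem 1.3]{RS} freed from its curvature hypothesis.

\begin{thm}\label{T3}
Let $\sigma(x,\xi)$ be smooth for $x\ne0$, $\xi\ne0$, with
$\sigma(\lambda x,\mu\xi)=\lambda^\beta\mu^\alpha\sigma(x,\xi)$ for
$\lambda,\mu>0$, where $\alpha,\beta\in\R$. If
\begin{equation}\label{structure}
\sigma(x,\nabla a(x))=\sigma(x,-\nabla a(x))=0\qquad(x\ne0),
\end{equation}
then, with $C$ independent of $\rho>0$,
\begin{equation}\label{main}
\n{\sigma(X,D)f}_{L^2(\rho\Sigma_a)}\le
C\rho^\beta\n{f}_{\dot H^{1/2+\alpha}}.
\end{equation}
\end{thm}

We end with two complements, neither of which is used to prove the theorems
above. The first says that their hypotheses are the right ones.

\begin{thm}\label{T4}
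For smooth homogeneous $\sigma$ as in Theorem \ref{T3}, estimate
\eqref{main} with $\rho=1$ implies \eqref{structure}. If $\Sigma_a$ has
nowhere zero Gaussian curvature and \eqref{E4} holds, then $a$ is even.
\end{thm}

Thus \eqref{E4} fails, for example, for the unit circle centred at $(1/2,0)$.
The point is that $\tau$ always vanishes on the outward normal, but need not
vanish on the inward one. A similar remark applies to the condition
$\sigma(-x,\pm\nabla a(x))=0$, offered in \cite[Theorem 1.3]{RS} as an
alternative to \eqref{structure}. It is \eqref{structure} for the function
$a(-x)$, so Theorem \ref{T3} gives \eqref{main} on the reflected surface
$-\rho\Sigma_a$. On $\rho\Sigma_a$ itself the estimate holds exactly when
\eqref{structure} holds as well, which is automatic for even $a$.

The second complement is the smoothing estimate of \cite{RS3} from which
\cite{RS} starts. It now becomes a corollary, and loses its curvature
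hypothesis too.

\begin{thm}\label{T5}
Let $A(x,\xi)$ be smooth for $x\neq0$, $\xi\ne0$, and positively homogeneous
of order $-1/2$ in $x$ and $1/2$ in $\xi$. If $A(\pm\nabla a(\xi),\xi)=0$ for
both signs and all $\xi\ne0$, then
\[
\n{A(X,D)e^{ita(D)}f}_{L^2(\R_t\times\R^n_x)}\le C\n{f}_{L^2(\Rn)}.
\]
\end{thm}

The best constants for the sphere, the other topic of \cite{RS}, are not
considered here. A direct treatment of the sharp form of \eqref{E2} on the
sphere is given in \cite{BMS}.

\section{Almost orthogonality and trace theorems}\label{S2}

We begin with the earlier work closest to our argument. Above the critical
order, direct proofs are well known; for the uniform estimate \eqref{G1} see
Chihara \cite[Lemma 1.3]{Ch}. At the critical order, the trace is bounded on
the Besov space $B^{1/2}_{2,1}$, in which the dyadic pieces are summed in
$\ell^1$; see Agmon and H\"ormander \cite{AH}. Lemma \ref{L} is a standard
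form of that fact. The task is to pass from $\ell^1$ to $\ell^2$, and we do
so by almost orthogonality in the spirit of Cotlar and Stein
\cite[Chapter VII]{St}.

The reason to expect this to work is that the operator in \eqref{E3} takes
tangential derivatives of $|D|^{-1}f$. Apart from low frequencies, \eqref{E3}
is therefore a form of the classical trace theorem
$H^{3/2}(\Rn)\to H^1(\Sigma)$, usually proved by flattening the surface and
using the invariance of fractional Sobolev spaces under changes of variables
\cite{LM}. On the sphere, trace estimates with angular regularity are due to
Fang and Wang \cite{FW} and, in sharp form, to Bez, Machihara and Sugimoto
\cite{BMS}. We use none of these results, and no boundedness theorem for
pseudo-differential operators.

Let $\Sigma$ be a smooth compact hypersurface without boundary, and write
$\n{\cdot}_\Sigma$ and $\ip{\cdot,\cdot}$ for the norm and inner product of
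$L^2(\Sigma)$. As $\Sigma$ is covered by finitely many Lipschitz graphs,
\[
M(\Sigma)=\sup_{y\in\Rn,\ r>0}r^{1-n}\,\omega\big(\Sigma\cap B(y,r)\big)
\]
is finite. Write $f$ as a finite sum $\sum_{j\ge0}f_j$, where $\widehat f_0$
is the part of $\widehat f$ in $|\xi|\le1$ and $\widehat f_j$, $j\geq1$, is
the part in $2^{j-1}<|\xi|\le2^j$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{low}
\|\widehat f_0\|_{L^1}\le C\n{f}_{\dot H^s}\qquad(s<n/2).
\end{equation}
Put $c_j=2^{j/2}\n{f_j}_{L^2(\Rn)}$. For a scalar or vector valued
$m\in C^\infty(\Sigma\times\Rn)$, define a smooth function on $\Sigma$ by
\[
T_j[m](x)=\frac1{(2\pi)^n}\int e^{ix\cdot\xi}\,m(x,2^{-j}\xi)\,
\widehat f_j(\xi)\,d\xi .
\]

\begin{lem}\label{L}
We have $\n{T_j[m]}_\Sigma\le Cc_j$, with $C$ independent of $j\ge0$ and $f$.
For $m=1$, the constant depends only on $n$ and $M(\Sigma)$.
\end{lem}

\begin{proof}
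Multiplying $m$ by a fixed function in $C_0^\infty(\R^n_\xi)$ equal to $1$ on
the unit ball does not change $T_j[m]$. The inverse Fourier transform of the
product decays rapidly, uniformly in $x\in\Sigma$. Hence
$T_j[m](x)=\int K(x,y)f_j(y)\,dy$, where
\[
|K(x,y)|\le C2^{jn}(1+2^j|x-y|)^{-n-1}.
\]
Thus $\int|K|\,dy\le C$. Splitting $\Sigma$ by the balls $B(y,2^{l-j})$,
$l\ge0$, we also get
\[
\int_\Sigma|K|\,d\omega(x)\le
C2^{jn}\sum_{l\ge0}2^{-l(n+1)}M(\Sigma)2^{(l-j)(n-1)}\le CM(\Sigma)2^j .
\]
By Cauchy--Schwarz, $|T_j[m](x)|^2\le C\int|K(x,y)||f_j(y)|^2\,dy$. Now
integrate over $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Replacing $\sigma$ by $\sigma|\xi|^{-\alpha}$ and $f$ by $|D|^\alpha f$, we
may take $\alpha=0$. The function $F(x)=f(\rho x)$ then satisfies
\begin{equation}\label{scale}
(\sigma(X,D)f)(\rho x)=\rho^\beta\sigma(X,D)F(x),\qquad
\n{F}_{\dot H^s}=\rho^{s-n/2}\n{f}_{\dot H^s}.
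\end{equation}
Since surface measure scales by $\rho^{n-1}$, we may also take $\rho=1$.

Let $\Sigma=\Sigma_a$ and $m(x,\xi)=\sigma(x,\xi)\psi(\xi)$, where $\psi$ is
smooth, vanishes near $0$, and equals $1$ for $|\xi|\ge1/2$. On $\Sigma$,
\[
\sigma(X,D)f=\sigma(X,D)f_0+\sum_{j\ge1}u_j,\qquad u_j=T_j[m].
\]
The first term is bounded pointwise by $C\n{f}_{\dot H^{1/2}}$, by
\eqref{low}.

Let $P=P(x)$ be the orthogonal projection onto the tangent space at
$x\in\Sigma$. The vector $\xi-P\xi$ is a multiple of $\nabla a(x)$, so
\eqref{structure} gives $m(x,\xi-P\xi)=0$. By the fundamental theorem of
calculus,
\[
m(x,\xi)=b(x,\xi)\cdot P\xi,\qquad
b(x,\xi)=P\int_0^1(\nabla_\xi m)(x,\xi-tP\xi)\,dt .
\]
Here $b$ is smooth on $\Sigma\times\Rn$ and tangent to $\Sigma$. Let
$\nabla_\Sigma$ and $\dv_\Sigma$ be the gradient and divergence on $\Sigma$,
acting in $x$. Since $\nabla_\Sigma e^{ix\cdot\xi}=ie^{ix\cdot\xi}P\xi$, the
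product rule gives
\begin{align*}
\dv_\Sigma T_j[b]&=i2^ju_j+T_j[\dv_\Sigma b],\\
\nabla_\Sigma u_k&=i2^kT_k[mP\xi]+T_k[\nabla_\Sigma m].
\end{align*}
Pair the first identity with $u_k$ and integrate by parts. As $T_j[b]$ is
tangent and $\Sigma$ has no boundary,
\[
i2^j\ip{u_j,u_k}=-\ip{T_j[b],\nabla_\Sigma u_k}-\ip{T_j[\dv_\Sigma b],u_k}.
\]
By the second identity and Lemma \ref{L}, the right-hand side is at most
$C2^kc_jc_k$ in modulus. We may exchange $j$ and $k$, so
\[
|\ip{u_j,u_k}|\le C2^{-|j-k|}c_jc_k .
\]
Using $2c_jc_k\le c_j^2+c_k^2$, we conclude that
\[
\Big\|\sum_{j\ge1}u_j\Big\|_\Sigma^2\le C\sum_{j,k\ge1}2^{-|j-k|}c_jc_k
\le3C\sum_{j\ge1}c_j^2\le6C\n{f}_{\dot H^{1/2}}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Since $M(\rho\Sigma_a)=M(\Sigma_a)$, Lemma \ref{L} with $m=1$ gives
$\n{f_j}_{\rho\Sigma_a}\le Cc_j$ uniformly in $\rho$. For $s>1/2$,
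Cauchy--Schwarz gives
\[
\sum_{j\ge0}c_j\le C\n{f}_{H^s},\qquad\sum_{j\ge1}c_j\le C\n{f}_{\dot H^s}.
\]
The first bound proves \eqref{G1} and \eqref{E1}. The second, with
\eqref{low}, proves \eqref{E2}, and \eqref{G2} follows by the scaling
\eqref{scale}.

For the critical estimates we apply Theorem \ref{T3} with $\alpha=\beta=0$ to
each component of the symbol. The symbol in \eqref{E3} plainly satisfies
\eqref{structure}. For $\widetilde\tau$ we need the familiar fact that, when
the curvature is nowhere zero, $\nabla a$ is a diffeomorphism of
$\Rn\setminus0$ and
\begin{equation}\label{dual}
\nabla a^*=(\nabla a)^{-1}.
\end{equation}
This gives $\tau(x,\nabla a(x))=0$, and hence
$\widetilde\tau(x,\pm\nabla a(x))=\pm\tau(x,\nabla a(x))=0$, as required. If
$a$ is even, then $\tau$ is odd in $\xi$ by \eqref{dual}, so
$\widetilde\tau=\tau$.

For completeness we recall why \eqref{dual} holds. On the tangent space of
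$\Sigma_a$, the Hessian $\nabla^2a$ is $|\nabla a|$ times the second
fundamental form. This form never degenerates and is positive definite at a
point farthest from $0$, so it is positive definite everywhere. Euler's
identities $\nabla^2a(x)x=\nabla a(x)$ and $x\cdot\nabla a(x)=2a(x)$ then show
that the full Hessian is positive definite. So $a$, with $a(0)=0$, is a
strictly convex $C^1$ function of quadratic growth, and $\nabla a$ is a
diffeomorphism of $\Rn\setminus0$. By homogeneity, $a^*(\nabla a(x))=a(x)$.
Differentiating, we get
$\nabla^2a(x)\,\nabla a^*(\nabla a(x))=\nabla a(x)=\nabla^2a(x)x$, which is
\eqref{dual}.
\end{proof}

The trace estimates are now proved, and we turn to the two complements.

\begin{proof}[Proof of Theorem \ref{T4}]
As before, take $\alpha=0$. Fix $x_0\in\Sigma_a$ and either unit normal at
$x_0$. Choose orthonormal coordinates in which this normal is $e_n$. Near
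$x_0$ the surface consists of the points $x_0+(y,h(y))$, $y\in\R^{n-1}$, with
$h(0)=0$ and $\nabla h(0)=0$. Put $q(\xi)=\sigma(x_0,\xi)$. We must show that
$q(e_n)=0$.

Apply \eqref{main} to $F_\lambda(x)=f(\lambda(x-x_0))$, for which
$\n{F_\lambda}_{\dot H^{1/2}}^2=\lambda^{1-n}\n{f}_{\dot H^{1/2}}^2$. In the
parametrisation $x=x_0+(y/\lambda,h(y/\lambda))$ we have
$d\omega\ge\lambda^{1-n}dy$, and dominated convergence gives
$\sigma(X,D)F_\lambda(x)\to q(D)f(y,0)$ for each $y$ as $\lambda\to\infty$.
By Fatou's lemma,
\begin{equation}\label{flat}
\int_{\R^{n-1}}|q(D)f(y,0)|^2\,dy\le C\n{f}_{\dot H^{1/2}}^2 .
\end{equation}
Suppose that $q(e_n)\ne0$, say $q(e_n)=1$. Choose $R\ge1$ with
$\operatorname{Re}q(\eta,t)\ge1/2$ for $|\eta|\le1$, $t\ge R$. Take
$\widehat f(\eta,t)=\phi(\eta)g(t)/t$, where $\phi\not\equiv0$ is a fixed
smooth function supported in $|\eta|\le1$, and $g\in C_0^\infty(R,\infty)$
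satisfies $0\le g\le1$. Put $I=\int g(t)\,dt/t$. By Plancherel's theorem, the
left side of \eqref{flat} is at least $cI^2$ and the right side is at most
$CI$, with $c,C>0$ independent of $g$. Since $I$ can be arbitrarily large,
this is a contradiction.

Now assume \eqref{E4}. By what we have just proved, $\tau(x,-\nabla a(x))=0$
on $\Sigma_a$. By \eqref{dual}, this means that $-\nabla a(x)=\nabla a(tx)$
for some real $t\neq0$, and homogeneity forces $t<0$. So $(\nabla a)(-x)$ is
parallel to $\nabla a(x)$. The function $a(-x)$ therefore has zero tangential
gradient on the connected surface $\Sigma_a$, and equals a constant
$\kappa>0$ there. Hence $a(-x)=\kappa a(x)$ for all $x\ne0$. Replacing $x$ by
$-x$ gives $\kappa=1$.
\end{proof}

The last proof is the usual passage from traces to smoothing, as in
Ben-Artzi and Klainerman \cite{BK}.

\begin{proof}[Proof of Theorem \ref{T5}]
Apply Theorem \ref{T3} to $\sigma(x,\xi)=A(\xi,x)$, with $\alpha=-1/2$,
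$\beta=1/2$ and $\rho=\sqrt r$. Taking transposes, we see that
\[
E_rG(x)=\int_{\{a=r\}}e^{ix\cdot\xi}A(x,\xi)G(\xi)\,d\omega(\xi)
\]
satisfies $\n{E_rG}_{L^2(\Rn)}^2\le C\sqrt r\,\n{G}_{L^2(\{a=r\})}^2$. By the
coarea formula,
\[
A(X,D)e^{ita(D)}f=\frac1{(2\pi)^n}\int_0^\infty e^{itr}
E_r\big(\widehat f/|\nabla a|\big)\,dr .
\]
By Plancherel's theorem in $t$, the squared space-time norm of this function
is at most
\[
C\int_0^\infty\sqrt r\int_{\{a=r\}}\frac{|\widehat f|^2}{|\nabla a|^2}
\,d\omega\,dr=C\int_\Rn\frac{\sqrt a}{|\nabla a|}\,|\widehat f|^2\,d\xi .
\]
The weight $\sqrt a/|\nabla a|$ is continuous and homogeneous of order zero,
so it is bounded.
\end{proof}

\end{document}
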